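\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\X}{\mathcal{X}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\begin{document}
\title{Sharp thresholds for maximum likelihood in the directed\\ random graph model with bi-degree parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the directed random graph model whose sufficient statistic is the bi-degree sequence, Yan, Leng and Zhu proved that the maximum likelihood estimate (MLE) is uniformly consistent when $\|\theta^*\|_\infty\le\tau\log n$ with $\tau<1/24$, and that its first $k$ elements are asymptotically normal when $\tau<1/44$. We show that the exact ranges are $\tau<1/2$ and $\tau<1/3$. For normality of all coordinates and all sparse contrasts, the exact range is $\tau<1/4$, and a bias correction extends it to $\tau<1/3$. The rate of consistency is minimax optimal. We also give a necessary and sufficient condition for consistency along an individual parameter sequence, under a side condition that allows $\|\theta^*\|_\infty$ to grow polynomially. The main tool is a bound on electrical currents that does not depend on the ratio of the largest to the smallest edge variance.
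\end{abstract}

\section{Introduction}

Observed networks are often sparse, and they often contain hubs alongside vertices of small degree. Models with degree parameters are designed to describe this heterogeneity. Their dimension grows with the network, however, and large parameters push the edge probabilities towards zero or one. It is therefore important to know how much heterogeneity likelihood inference can tolerate.

For the undirected $\beta$-model, consistency and asymptotic normality of the MLE go back to \cite{CDS,YX}, and for paired comparisons to \cite{SY}. Yan, Leng and Zhu \cite{YLZ} developed the theory for directed graphs. Later work has reached sparser networks under other restrictions. The penalized estimator of \cite{Shao} handles degrees close to $\log n$, but its error bound requires the edge variances not to be too unequal. The cycle counting estimator of \cite{FJTY} is analyzed when all edge probabilities tend to zero. Both concern undirected graphs, as do the sharp existence conditions of \cite{VW}. Sparse designs with bounded parameters are treated in \cite{Peng} for the Rasch model and in \cite{HLX} for the Bradley--Terry model.

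In this paper we find the points at which the conclusions of \cite{YLZ} for binary edges cease to hold. If the true parameter is assumed only to satisfy $\|\theta^*\|_\infty\le\tau\log n$, the results are as follows.
\begin{center}
\begin{tabular}{lccl}
\hline
Property & \cite{YLZ} & This paper & At the endpoint\\
\hline
Uniform consistency & $\tau<1/24$ & $\tau<1/2$ & every estimator fails\\
Normality of the first $k$ elements & $\tau<1/44$ & $\tau<1/3$ & the MLE fails\\
Normality of all sparse contrasts & & $\tau<1/4$ & the MLE fails\\
The same, after bias correction & & $\tau<1/3$ & not determined\\
\hline
\end{tabular}
\end{center}
The first and third thresholds are obtained with no loss of logarithmic factors. Normality breaks down before consistency because the estimate for a hub has a small variance but inherits a bias from its poorly estimated neighbors.

We now specify the model, which is the $p_1$ model of \cite{HL} without reciprocity. A directed graph on $n\ge3$ vertices has independent edge indicators $a_{i,j}$, $i\ne j$, with
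\begin{equation}\label{model}
\P(a_{i,j}=1)=p_{i,j}=\sigma(\alpha_i+\beta_j),\qquad \sigma(t)=\ee^t/(1+\ee^t),\qquad \beta_n=0 .
\end{equation}
The parameter is $\theta=(\alpha_1,\dots,\alpha_n,\beta_1,\dots,\beta_{n-1})^\top$. Write $g_i=\sum_{j\neq i}a_{i,j}$ for the out-degrees and $g_{n+j}=\sum_{i\ne j}a_{i,j}$ for the in-degrees. Then $g=(g_1,\dots,g_{2n-1})^\top$ is sufficient, and the MLE $\hat\theta$ solves $\E_{\hat\theta}\,g=g$. The log-likelihood is strictly concave, so there is at most one solution. If there is none, we put $\hat\theta=0$.

Section~\ref{sec:main} introduces the notation, states the results and compares them with the closest earlier work. Section~\ref{sec:disc} discusses what remains open. All proofs are in the Appendix.

\section{Main results}\label{sec:main}

\subsection{Notation and preparations}

The true parameter $\theta^*$ is a deterministic sequence indexed by $n$, and quantities are evaluated at $\theta^*$ unless we say otherwise. The letter $C$ denotes positive absolute constants, and $a\lesssim b$ means $a\le Cb$.

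Define $X_{i,j}\in\R^{2n-1}$ by $X_{i,j}^\top\theta=\alpha_i+\beta_j$, and let $w_{i,j}=p_{i,j}(1-p_{i,j})$. The Fisher information matrix is $V=\sum_{i\ne j}w_{i,j}X_{i,j}X_{i,j}^\top$. Put
\[
v_u=\Var(g_u),\qquad \Xi=\max_{u\le 2n}\frac{|g_u-\E g_u|}{v_u},\qquad \rho_u=(V^{-1})_{u,u}\ \ (u<2n),\qquad \rho_{2n}=0 .
\]
The approximate inverse $S$ of \cite{YLZ} is the symmetric matrix with
\[
c^\top Sc=\sum_{u<2n}\frac{c_u^2}{v_u}+\frac1{v_{2n}}\Bigl(\sum_{u\le n}c_u-\sum_{n<u<2n}c_u\Bigr)^2 .
\]
We need its relative accuracy.

\begin{proposition}\label{prop:S}
If $w_{i,j}\ge m$ for all $i\neq j$ and $c$ has at most $k$ nonzero entries, then
\[
|c^\top V^{-1}c-c^\top Sc|\le\frac{k+1}{2(n-2)m}\,c^\top Sc .
\]
\end{proposition}

Split each vertex $i$ into two \emph{nodes}, a \emph{sender} $i$ at position $x_i=\alpha_i^*$ and a \emph{receiver} $n+i$ at position $x_{n+i}=-\beta_i^*$. A \emph{cell} is a nonempty set consisting of all senders, or of all receivers, whose positions lie in a given interval $[l,l+1)$, $l\in\mathbb Z$. Let $N$ be the number of cells and $n_u$ the size of the cell containing $u$. Our results are governed by
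\begin{equation}\label{H}
H=\sum_{u=1}^{2n}\frac{\rho_u}{n_u},
\end{equation}
the sum over cells of the average Cram\'er--Rao bound in the cell. Note that $H\le N\max_u\rho_u$ and $N\le4\|\theta^*\|_\infty+4$.

For worst-case statements, let $B=B_n\ge0$ and
\[
\Theta_n=\{\theta:\|\theta\|_\infty\le B\},\qquad D=n\ee^{-2B}.
\]
Thus $B=\tau\log n$ corresponds to $D=n^{1-2\tau}$.

\begin{lemma}\label{lem:ball}
If $\theta^*\in\Theta_n$ and $D\ge1$, then $\min_uv_u\ge D/6$, $N\lesssim\log n$ and $H\lesssim1/D$. The factor in Proposition~\ref{prop:S} can be taken to be $6(k+1)/D$.
\end{lemma}

\subsection{Uniform consistency}

The first theorem places no bound on the parameters.

\begin{theorem}\label{thm:con}
Assume that $H\to0$. The following statements are equivalent.
\begin{enumerate}
\item[(i)] The MLE exists with probability tending to one, and $\|\hat\theta-\theta^*\|_\infty=o_p(1)$.
\item[(ii)] $\sum_{u=1}^{2n}\exp(-\gamma v_u)\to0$ for every $\gamma>0$.
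\item[(iii)] Some estimator $\tilde\theta$ satisfies $\sup_{\|\theta-\theta^*\|_\infty\le1}\P_\theta(\|\tilde\theta-\theta\|_\infty\ge\varepsilon)\to0$ for every $\varepsilon>0$.
\end{enumerate}
When they hold, $\|\hat\theta-\theta^*\|_\infty=O_p(\Xi+H^{1/2})$. Without any assumption on $H$, statement (iii) implies both (ii) and $\max_u\rho_u\to0$.
\end{theorem}

\begin{remark}
The assumption $H\to0$ is within a factor $N$ of the necessary condition $\max_u\rho_u\to0$. If $N$ is bounded, the characterization is therefore complete: (iii) holds exactly when (ii) holds and $\max_u\rho_u\to0$, and the MLE is then consistent. If $\|\theta^*\|_\infty=O(\log n)$, with any constant, then $\max_u\rho_u=o(1/\log n)$ suffices, because $v_u\ge1/\max_s\rho_s$ by \eqref{rholow} below.
\end{remark}

\begin{remark}
Let $\alpha_i^*=-\beta_i^*=(n-i)J/n$ for an integer $J$ with $3\le J=o(n^{1/2})$. There are $2J$ cells, each of size of order $n/J$. In the network of Section~\ref{sec:net}, send a unit flow from $u$ to $2n$ evenly through $O(J)$ cells, consecutive ones lying one or two intervals apart. Thomson's principle gives $\rho_u\lesssim J/n+J^3/n^2$. Hence $H\lesssim J^2/n+J^4/n^2\to0$, and (ii) holds since $v_u\gtrsim n/J$. The MLE is uniformly consistent although $\|\theta^*\|_\infty$ may be almost $n^{1/2}$.
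\end{remark}

Over $\Theta_n$, we obtain the threshold and the minimax rate.

\begin{theorem}\label{thm:rate}
(a) If $D/\log n\to\infty$, then for every sequence $\theta^*\in\Theta_n$ the MLE exists with probability tending to one, and
\[
\|\hat\theta-\theta^*\|_\infty=O_p\bigl(\ee^{B}(\log n/n)^{1/2}\bigr)=o_p(1).
\]
(b) There is an absolute constant $c_0>0$ such that, if $B\ge1$,
\[
\inf_{\tilde\theta}\sup_{\theta\in\Theta_n}\P_\theta\Bigl(\|\tilde\theta-\theta\|_\infty\ge c_0\min\{1,\ee^{B}(\log n/n)^{1/2}\}\Bigr)\to1 .
\]
Consequently, $D/\log n\to\infty$ is necessary and sufficient for consistency over $\Theta_n$.
\end{theorem}

The corresponding bound in \cite[Theorem 1]{YLZ} has $\ee^{8B}$ in place of $\ee^{B}$.

\subsection{Asymptotic normality}

Let $r_{i,j}=X_{i,j}^\top V^{-1}X_{i,j}$ and
\begin{equation}\label{mu}
\mu=\mu(\theta^*)=-\frac12V^{-1}\sum_{i\ne j}w_{i,j}(1-2p_{i,j})\,r_{i,j}\,X_{i,j}.
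\end{equation}
This is the classical first-order bias of logistic regression \cite{CS,CM}. The next theorem justifies it in the present growing dimension.

\begin{theorem}\label{thm:exp}
Assume that $NH(\log n)^2=O(1)$. Let $c\ne0$ be a deterministic sequence of vectors, and put $\sigma_c^2=c^\top V^{-1}c$ and $Z_c=c^\top V^{-1}(g-\E g)$. Then the MLE exists with probability tending to one, $Z_c/\sigma_c\Rightarrow\mathcal N(0,1)$, and
\begin{align}
c^\top(\hat\theta-\theta^*)&=Z_c+O_p(\|c\|_1H),\label{exp1}\\
c^\top(\hat\theta-\theta^*-\mu)&=Z_c+O_p\bigl(\sigma_cH^{1/2}+\|c\|_1N(H\log n)^{3/2}\bigr).\label{exp2}
\end{align}
Expansion \eqref{exp2} remains true with $\mu(\hat\theta)$ in place of $\mu$.
\end{theorem}

\begin{theorem}\label{thm:clt}
Let $\theta^*\in\Theta_n$.

(a) If $c\neq0$ has at most $k=k_n$ nonzero entries and $D/(kn)^{1/2}\to\infty$, then
\begin{equation}\label{clt}
c^\top(\hat\theta-\theta^*)/(c^\top Sc)^{1/2}\Rightarrow\mathcal N(0,1).
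\end{equation}
If $D/n^{1/2}$ does not tend to infinity, then \eqref{clt} fails for $c^\top\theta=\beta_1$ and some sequence $\theta^*\in\Theta_n$.

(b) Let $B=\tau\log n$ with $\tau<1/3$, and fix $k$. The vector $\bigl((\hat\alpha_i-\alpha_i^*)/S_{i,i}^{1/2}\bigr)_{i\le k}$ converges in law to $\mathcal N(0,\Gamma)$ along any subsequence on which the correlation matrix of $(S_{i,j})_{i,j\le k}$ converges to $\Gamma$. For $\tau=1/3$ there is a sequence $\theta^*\in\Theta_n$ with
\[
(\hat\alpha_1-\alpha_1^*)/S_{1,1}^{1/2}\Rightarrow\mathcal N(1/2,1).
\]

(c) Let $B=\tau\log n$ with $\tau<1/3$. Then \eqref{clt} holds with $\hat\theta-\mu(\hat\theta)$ in place of $\hat\theta$, for every $c\neq0$ with a bounded number of nonzero entries.
\end{theorem}

\begin{remark}
Part (b) is the sharp form of \cite[Theorem 2]{YLZ}. The $\alpha$'s and $\beta$'s have different thresholds because the constraint $\beta_n=0$ treats them differently. In all three parts $S$ may be evaluated at $\hat\theta$, since this changes each $v_u$ by a factor between $\exp(-2\|\hat\theta-\theta^*\|_\infty)$ and its reciprocal.
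\end{remark}

\emph{Comparison to} \cite{HLX}. Model \eqref{model} is a Bradley--Terry model on a bipartite graph, so the closest recent result is that of Han, Luo and Xu for general comparison graphs. They assume that the range $\kappa$ of the parameters is bounded, remarking that slow growth could be allowed, and that the spectral gap $\lambda_2$ of the information Laplacian satisfies $\lambda_2\gg(\log n)^2$. Their error bound contains the term $\ee^{\kappa}(\log n)^2/\lambda_2$. In $\Theta_n$ one can have $\kappa=2B$ and $\lambda_2\asymp D$. Even if their bound were applied with this growing $\kappa$, it would give consistency only for $\tau<1/4$. On the other hand, they cover designs that we do not.

Our proofs share ideas with this literature. The electrical interpretation of estimation errors is due to \cite{HOS,Chen}. Taking one linear step and perturbing around the result, and using level sets to control voltages, both appear in \cite{HLX}. For $\ell_1$ bounds on currents in general graphs, see \cite{SRS}. The additional ingredient here is Lemma~\ref{lem:flow}, which shows that the nodes of one cell share a bounded amount of current. It replaces the spectral gap and the factor $\ee^\kappa$ by the single quantity $H$.

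\section{Summary and discussion}\label{sec:disc}

For binary edges we have determined the worst-case ranges of consistency and asymptotic normality of the MLE, and have identified the bias responsible for the loss of normality. Three questions remain. First, when $N$ diverges, a gap of up to a factor $N$ separates the assumption of Theorem~\ref{thm:con} from the necessary condition. Second, we do not know whether further corrections give efficient inference for all contrasts when $1/3\le\tau<1/2$. Third, we have not treated the continuous and geometric weights of \cite{YLZ}, or reciprocity. With reciprocity the information matrix is no longer a Laplacian, and Lemma~\ref{lem:flow} does not apply.

\appendix
\section{Appendix: Proofs of theorems}

\subsection{Preliminaries}

We repeatedly use $|\sigma''|,|\sigma'''|\le\sigma'\le1/4$ and
\begin{equation}\label{sig}
\sigma'(t+h)\le\ee^{|h|}\sigma'(t),\qquad \ee^{-|t|}/4\le\sigma'(t)\le\ee^{-|t|}.
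\end{equation}
In Lemmas~\ref{lem:flow}--\ref{lem:fix} we use only two properties of the cells: each contains nodes of one type, and positions within a cell differ by at most $3$.

\subsubsection{The electrical network}\label{sec:net}

Write $o=2n$. For $i\neq j$, join sender $i$ to receiver $n+j$ by an edge $e$ of conductance $w_e=w_{i,j}$, and define $a_e,p_e,r_e,X_e$ likewise. In this Appendix, $w_{ut}$ is the conductance between nodes $u$ and $t$, and is zero if they are not adjacent. Then $v_u=\sum_tw_{ut}$. Each node is adjacent to all but one of the nodes of the other type.

For $y\in\R^{2n}$ put $y_e=y_i-y_{n+j}$, so that $p_e=\sigma(x_e)$. For a function $h$ on edges, let $(\dv h)_u$ be the sum of $h$ over the edges at $u$, with a minus sign if $u$ is a receiver. Then $\sum_uy_u(\dv h)_u=\sum_ey_eh_e$, and the Laplacian is $Ly=\dv(w_ey_e)$.

Changing the signs of the $\beta$-coordinates identifies the parameter space with $\X=\{y:y_o=0\}$, and $V$ with the quadratic form of $L$ on $\X$. We apply this identification to $\mu$ and $c$ as well. The likelihood equations become $\dv(a_e-\sigma(\hat x_e))=0$. Put $\xi=\dv(a-p)$, so that $|\xi_u|=|g_u-\E g_u|$, and let $z\in\X$ solve $Lz=\xi$. Then $z$ corresponds to $V^{-1}(g-\E g)$, and
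\[
\E z_u^2=\rho_u,\qquad \E z_e^2=r_e,\qquad \E\|z\|_*^2=H,\qquad\text{where }\|y\|_*^2=\sum_uy_u^2/n_u .
\]

Let $\one_u$ be the indicator vector of $u$. For $s\ne o$, let $\phi^s\in\X$ solve $L\phi^s=\one_s-\one_o$, and let $f^s_e=w_e\phi^s_e$ be the unit current from $s$ to $o$. The maximum principle gives $0\le\phi^s\le\phi^s_s=\rho_s$. Dirichlet's principle states that $1/\rho_s$ is the minimum of $\sum_ew_ey_e^2$ subject to $y_s-y_o=1$; see \cite[Chapter 2]{LP}. Testing with $\one_s$ and $-\one_o$ gives
\begin{equation}\label{rholow}
\rho_s\ge\max\{1/v_s,1/v_o\}.
\end{equation}
Let $G_wh$ be the $y\in\X$ with $Ly=\dv(wh)$. Pairing with $\phi^s$ shows that
\begin{equation}\label{G}
(G_wh)_s=\sum_ef^s_eh_e .
\end{equation}
In particular $\mu=-\frac12G_w((1-2p)r)$. For other conductances $\tilde w$ we define $\tilde f^s$ and $G_{\tilde w}$ in the same way.

\subsubsection{The current through a cell}

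\begin{lemma}\label{lem:flow}
Suppose that $\ee^{-1}\le\tilde w_e/w_e\le\ee$ on every edge. Fix $s\ne o$ and put $F_u=\sum_{e\ni u}|\tilde f^s_e|$. Then $F_s=F_o=1$, and $F_u\lesssim1/n_u$ for all other $u$. Consequently, for $y\in\X$ and every edge function $h$,
\begin{equation}\label{flow}
\sum_e|\tilde f^s_e|\lesssim N,\qquad \sum_e|\tilde f^s_e|\,y_e^2\lesssim y_s^2+\|y\|_*^2,\qquad \|G_{\tilde w}h\|_\infty\lesssim N\|h\|_\infty .
\end{equation}
\end{lemma}

\begin{proof}
Let $\phi$ be the potential of $\tilde f^s$. By the maximum principle, all currents at $s$ point outward and all currents at $o$ point inward, so $F_s=F_o=1$. Let $U$ be either $\{\phi\ge m\}$ or $\{\phi>m\}$, for a real $m$. Summing the equation for $\phi$ over $U$ gives
\begin{equation}\label{cut}
\sum_{u\in U,\ t\notin U}\tilde w_{ut}(\phi_u-\phi_t)\le1,
\end{equation}
and every term is nonnegative.

Let $u\notin\{s,o\}$. Inflow and outflow at $u$ agree, so \eqref{cut} with $m=\phi_u$ gives $F_u\le2$. We may therefore assume that $n_u\ge4$. Let $m$ be a median of $\phi$ on the cell of $u$, and let $t$ be a neighbor of $u$ with $\phi_t<m$. At least $n_u/2-1\ge n_u/4$ nodes $u'$ of the cell are adjacent to $t$ and have $\phi_{u'}\ge m$. Each has $\tilde w_{u't}\ge\ee^{-5}\tilde w_{ut}$ by \eqref{sig}. The same count applies, with the inequalities on $\phi$ reversed, when $\phi_t>m$. The two versions of \eqref{cut} now give
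\[
\frac{n_u}{4\ee^5}\sum_t\tilde w_{ut}|\phi_t-m|\le2 .
\]
Since $\phi_u$ is the $\tilde w_{ut}$-weighted mean of the $\phi_t$,
\[
F_u=\sum_t\tilde w_{ut}|\phi_t-\phi_u|\le2\sum_t\tilde w_{ut}|\phi_t-m|\lesssim1/n_u .
\]
Finally, \eqref{flow} follows from $\sum_u1/n_u=N$, from $\sum_e|\tilde f^s_e|y_e^2\le2\sum_uF_uy_u^2$, and from \eqref{G}.
\end{proof}

\begin{lemma}\label{lem:z}
For every $u$, $|z_u-\xi_u/v_u|\lesssim\|z\|_*$. If $H\le1$, then $1/v_u$, $\rho_u$ and $r_e$ are all at most $CH$.
\end{lemma}

\begin{proof}
The equation $Lz=\xi$ reads $z_u-\xi_u/v_u=\sum_tw_{ut}z_t/v_u$. For a cell $I$ put $w_{uI}=\sum_{t\in I}w_{ut}$. If $u$ is adjacent to $t\in I$, it is adjacent to at least half of $I$, so $w_{ut}\lesssim w_{uI}/|I|$. The mean of $|z|$ on $I$ is at most $\|z\|_*$, and $\sum_Iw_{uI}=v_u$. This proves the first claim.

Let $u\ne o$. Every $u'$ in its cell has $v_{u'}\le\ee^3v_u+1/4$, and at least half of these nodes differ from $o$. By \eqref{rholow}, $H\ge1/(2\ee^3v_u+1/2)$, whence $1/v_u\lesssim H$. Applying \eqref{rholow} to a cell of senders gives $1/v_o\le H$. The first claim then yields $\rho_u=\E z_u^2\le2/v_u+CH\lesssim H$, and $r_e\le4\max_u\rho_u$.
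\end{proof}

\subsubsection{A fixed point argument}

\begin{lemma}\label{lem:fix}
Put $\Delta=\|z\|_\infty^2+\|z\|_*^2$. If $\Delta$ is below a suitable absolute constant, then the MLE exists and $\|\hat x-x-z\|_\infty\lesssim\Delta$.
\end{lemma}

\begin{proof}
We may assume that $\|z\|_\infty\le1/4$. For $y\in\X$ with $\|y\|_\infty\le1/4$, define
\[
\tilde w_e(y)=\int_0^1\sigma'(x_e+z_e+ty_e)\,dt,\qquad \zeta_e=\sigma(x_e+z_e)-p_e-w_ez_e .
\]
By \eqref{sig}, $\tilde w(y)$ satisfies the hypothesis of Lemma~\ref{lem:flow}, and $|\zeta_e|\lesssim\tilde w_e(y)z_e^2$. We have
\[
\sigma(x_e+z_e+y_e)-a_e=\tilde w_e(y)y_e+\zeta_e+(w_ez_e+p_e-a_e),
\]
and the last bracket has zero divergence. Thus $x+z+y$ solves the likelihood equations exactly when $y$ is a fixed point of the continuous map $\Psi(y)=-G_{\tilde w(y)}(\zeta/\tilde w(y))$. By \eqref{G} and \eqref{flow}, $\|\Psi(y)\|_\infty\le C\Delta$. If $C\Delta\le1/4$, Brouwer's theorem supplies a fixed point, which obeys this bound.
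\end{proof}

\subsubsection{Tail bounds}

Bernstein's inequality gives
\begin{equation}\label{bern}
\P(\Xi>t)\le2\sum_u\exp(-t^2v_u/3),\qquad 0<t\le1 .
\end{equation}
For lower bounds, let $\|x'-x\|_\infty\le1$ and let $\P'$ be the law under $x'$. The likelihood ratio has second moment $\prod_e\{1+(p'_e-p_e)^2/w_e\}$ under $\P$. By Cauchy--Schwarz and \eqref{sig}, every event $A$ satisfies
\begin{equation}\label{chi}
\P'(A)^2\le\P(A)\exp\Bigl(C\sum_ew_e(x'_e-x_e)^2\Bigr).
\end{equation}
Define $x^{u,t}=x+t\one_u$ for $u\ne o$. Define $x^{o,t}$ by subtracting $t$ from all coordinates except $o$. In both cases the sum in \eqref{chi} equals $t^2v_u$. We write $\P_{u,t}$ for the corresponding law.

\subsection{Proofs of Proposition \ref{prop:S} and Lemma \ref{lem:ball}}

Extend $c$ to $\R^{2n}$ by choosing $c_o$ so that the entries sum to zero. Then $c^\top Sc=\sum_uc_u^2/v_u$, and the quantity $c^\top V^{-1}c$ equals $c^\top L^+c$, where $L^+$ is the pseudoinverse. Put $y_u=c_u/v_u$, $W=(w_{ut})$ and $\eta=Wy=c-Ly$. Expanding $c=Ly+\eta$ gives
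\[
c^\top L^+c=c^\top Sc+y^\top Wy+\eta^\top L^+\eta .
\]
The vector $y$ has at most $k+1$ nonzero entries, and $v_u\ge(n-1)m$. Therefore
\[
|y^\top Wy|\le\frac{\|y\|_1^2}4\le\frac{(k+1)\,c^\top Sc}{4(n-1)m},\qquad
\|\eta\|_2^2\le\Bigl(\sum_u|y_u|\frac{v_u^{1/2}}2\Bigr)^2\le\frac{k+1}4\,c^\top Sc .
\]
The Laplacian $L_0$ with unit conductances has eigenvalues $0$ (simple), $n-2$, $n$ and $2n-2$, and $L\succeq mL_0$. Hence $\eta^\top L^+\eta\le\|\eta\|_2^2/\{(n-2)m\}$, which proves Proposition~\ref{prop:S}.

On $\Theta_n$ we may take $m=\ee^{-2B}/4$, and $v_u\ge(n-1)\ee^{-B-|x_u|}/4$. For $D\ge1$, Proposition~\ref{prop:S} gives $\rho_u\lesssim1/v_u+1/v_o\lesssim\ee^{B+|x_u|}/n$. Each unit interval carries at most two cells, so summing a geometric series gives $H\lesssim\ee^{2B}/n$. The other claims of Lemma~\ref{lem:ball} are immediate. \qed

\subsection{Proofs of Theorems \ref{thm:con} and \ref{thm:rate}}

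\subsubsection{Proof of Theorem \ref{thm:con}}

\emph{(ii) implies (i) and (iii).} By \eqref{bern}, $\Xi=o_p(1)$. Also $\|z\|_*=O_p(H^{1/2})$, and $\|z\|_\infty\le\Xi+C\|z\|_*$ by Lemma~\ref{lem:z}. Lemma~\ref{lem:fix} gives (i) with the stated rate.

Now take any sequence $\theta$ with $\|\theta-\theta^*\|_\infty\le1$, and keep the cells of $\theta^*$. Positions within a cell differ by at most $3$, and each $w_e$, $v_u$ and $\rho_u$ changes by a factor of at most $\ee^2$. The same argument applies under $\P_\theta$. Since the sequence was arbitrary, (iii) holds with $\tilde\theta=\hat\theta$.

\emph{(i) implies (ii).} The likelihood equations and \eqref{sig} give $\Xi\lesssim\|\hat x-x\|_\infty$ whenever the MLE exists and this norm is at most one. Thus $\Xi=o_p(1)$. Fix $\varepsilon\le1/8$. The $\xi_u$ are independent within each type of node, so $\sum_u\P(\xi_u>\varepsilon v_u)\to0$.

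Under $\P_{u,4\varepsilon}$, the variable $\xi_u$ has mean at least $2\varepsilon v_u$ and variance at most $2v_u$. Lemma~\ref{lem:z} gives $\min_uv_u\to\infty$, so $\P_{u,4\varepsilon}(\xi_u>\varepsilon v_u)\ge1/2$ for all $u$ once $n$ is large. By \eqref{chi}, $\P(\xi_u>\varepsilon v_u)\ge\frac14\exp(-C\varepsilon^2v_u)$. As $\varepsilon$ is arbitrary, (ii) follows.

\emph{Consequences of (iii).} Fix $\varepsilon\le1/2$. The events $A_u=\{\|\tilde x-x^{u,2\varepsilon}\|_\infty<\varepsilon\}$ are disjoint from each other and from $A_0=\{\|\tilde x-x\|_\infty<\varepsilon\}$. By \eqref{chi},
\begin{equation}\label{pack}
\sum_u\P_{u,2\varepsilon}(A_u)^2\exp(-C\varepsilon^2v_u)\le1-\P(A_0).
\end{equation}
Under (iii) the right side tends to zero and $\min_u\P_{u,2\varepsilon}(A_u)\to1$. This gives (ii).

Next let $s$ maximize $\rho_s$, and take $x'=x+\phi^s/\rho_s$. Then $\|x'-x\|_\infty=1$ and the sum in \eqref{chi} is $1/\rho_s$. The event $\{\|\tilde x-x'\|_\infty<1/2\}$ has $\P'$-probability tending to one and $\P$-probability tending to zero. Hence $\rho_s\to0$. \qed

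\subsubsection{Proof of Theorem \ref{thm:rate}}

For (a), Lemma~\ref{lem:ball} gives $H\lesssim1/D$ and condition (ii), and \eqref{bern} gives $\Xi=O_p((\log n/D)^{1/2})$. Apply Theorem~\ref{thm:con}.

For (b), set every coordinate of $\theta^*$ equal to $1-B$. The $n-1$ receivers $u\ne o$ have $v_u\le\ee^2D$, and $x^{u,2\varepsilon}$ lies in $\Theta_n$ for $\varepsilon\le1/2$. Take $\varepsilon=c_0\min\{1,(\log n/D)^{1/2}\}$ with $c_0$ small. Restricting \eqref{pack} to these receivers shows that one of them has $\P_{u,2\varepsilon}(A_u)^2\le n^{1/2}/(n-1)$, whatever the estimator.

Finally, if $D=O(\log n)$ along a subsequence, then on it $B\to\infty$ and $\varepsilon$ stays bounded away from zero. This proves the last assertion. \qed

\subsection{Proof of Theorem \ref{thm:exp}}

The hypothesis implies $H\log n\to0$. Write $\delta=\hat x-x=z+y$. By \eqref{bern} and Lemmas~\ref{lem:z} and~\ref{lem:fix}, the MLE exists with probability tending to one, and
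\begin{equation}\label{orders}
\|z\|_\infty=O_p((H\log n)^{1/2}),\qquad \|y\|_\infty=O_p(H\log n).
\end{equation}
Let $\phi^c=\sum_sc_s\phi^s$ and $f^c_e=w_e\phi^c_e$. Then $Z_c=\sum_e\phi^c_e(a_e-p_e)$ and $\sum_e(f^c_e)^2/w_e=\sigma_c^2$. Moreover $|\phi^c_e|=|\Cov(Z_c,z_e)|\le\sigma_cr_e^{1/2}\lesssim\sigma_cH^{1/2}$. Lindeberg's theorem gives $Z_c/\sigma_c\Rightarrow\mathcal N(0,1)$.

\emph{First order.} Put $q_e=\{\sigma(x_e+\delta_e)-p_e-w_e\delta_e\}/w_e$. The likelihood equations say that $y=-G_wq$. When $\|\delta\|_\infty\le1$, we have $|q_e|\lesssim z_e^2+\|y\|_\infty^2$. By \eqref{flow} and Lemma~\ref{lem:z},
\begin{equation}\label{mean}
\E\sum_e|f^s_e|z_e^2=\sum_e|f^s_e|r_e\lesssim\rho_s+H\lesssim H .
\end{equation}
Hence $c^\top y=O_p(\|c\|_1\{H+NH^2(\log n)^2\})$, which is \eqref{exp1}. Inequality \eqref{mean} also gives $\|\mu\|_\infty\lesssim H$.

\emph{Second order.} Since $\sigma''=\sigma'(1-2\sigma)$, Taylor's formula and \eqref{orders} give
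\[
q_e=\tfrac12(1-2p_e)z_e^2+O_p((H\log n)^{3/2})
\]
uniformly in $e$. With $\gamma_e=f^c_e(1-2p_e)$ and $U=\sum_e\gamma_ez_e^2$, it follows that
\[
c^\top y=-U/2+O_p(\|c\|_1N(H\log n)^{3/2}),\qquad -\E U/2=c^\top\mu .
\]
To bound $\Var U$, let $Y_{ee'}=X_e^\top V^{-1}X_{e'}$ and $\bar r=\max_er_e\lesssim H$. Then $z_e=\sum_{e'}Y_{ee'}(a_{e'}-p_{e'})$ and $\sum_{e'}w_{e'}Y_{ee'}^2=r_e$. The fourth cumulant of $a_e$ has absolute value at most $w_e$, so
\[
\Var U\le2\sum_{e,e'}|\gamma_e\gamma_{e'}|Y_{ee'}^2+\sum_{e'}w_{e'}\Bigl(\sum_e\gamma_eY_{ee'}^2\Bigr)^2 .
\]
In the first sum, use $2|\gamma_e\gamma_{e'}|\le\gamma_e^2w_{e'}/w_e+\gamma_{e'}^2w_e/w_{e'}$. In the second, Cauchy--Schwarz gives $(\sum_e\gamma_eY_{ee'}^2)^2\le r_{e'}\sum_e\gamma_e^2Y_{ee'}^2/w_e$. We obtain
\[
\Var U\le(2\bar r+\bar r^2)\sum_e\gamma_e^2/w_e\lesssim H\sigma_c^2,
\]
which proves \eqref{exp2}.

\emph{Estimating the bias.} Put $h=(1-2p)r$, and let hats denote evaluation at $\hat x$. Subtracting the equations that define $\hat\mu$ and $\mu$ gives
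\[
\hat\mu-\mu=G_{\hat w}\Bigl(\frac{(w_e-\hat w_e)\mu_e-(\hat w_e\hat h_e-w_eh_e)/2}{\hat w_e}\Bigr).
\]
Assume that $\|\delta\|_\infty\le1/2$. The ratios $\hat w_e/w_e$ lie between $\exp(-2\|\delta\|_\infty)$ and its reciprocal. By the resulting ordering of the information matrices, so do the ratios $\hat r_e/r_e$. Also $|\hat p_e-p_e|\le\|\delta\|_\infty$. The argument of $G_{\hat w}$ is therefore at most $CH\|\delta\|_\infty$ in absolute value. By \eqref{flow}, $\|\hat\mu-\mu\|_\infty\lesssim NH\|\delta\|_\infty=O_p(N(H\log n)^{3/2})$. \qed

\subsection{Proof of Theorem \ref{thm:clt}}

In each positive assertion $D\ge n^{1/3}$ for large $n$, so Theorem~\ref{thm:exp} applies by Lemma~\ref{lem:ball}. In each we also have $k/D\to0$, so $\sigma_c^2/c^\top Sc\to1$.

\subsubsection{Normality of contrasts}

The largest eigenvalue of $V$ is at most $2\max_uv_u\le n/2$. Hence $\|c\|_1/\sigma_c\le(kn)^{1/2}$ when $c$ has at most $k$ nonzero entries. The remainder in \eqref{exp1} is then $O_p(\sigma_c(kn)^{1/2}/D)$, which proves \eqref{clt}. For bounded $k$ and $\tau<1/3$, the remainder in \eqref{exp2} is $o_p(\sigma_c)$, because $n^{1/2}(\log n)^{5/2}D^{-3/2}\to0$. This proves (c).

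\subsubsection{Normality of the first $k$ elements}

By the preceding bound on the remainder in \eqref{exp2} and the Cram\'er--Wold device, the positive part of (b) follows from the next lemma.

\begin{lemma}\label{lem:alpha}
If $B=\tau\log n$ with $\tau<1/3$ and $\theta^*\in\Theta_n$, then for large $n$ every sender $s$ satisfies
\[
|\mu_s|\lesssim N^2\ee^{3B/2}n^{-1/2}\rho_s^{1/2}.
\]
\end{lemma}

\begin{proof}
In this proof, $i$ ranges over senders and $j$ over receivers, and $P_{ut}=w_{ut}/v_u$. We take $n$ large enough that all $v_u\ge1$. By \eqref{rholow}, it suffices to bound $|\mu_s|$ by a constant multiple of
\[
\Lambda=N^2\ee^{3B/2}\{(nv_s)^{-1/2}+(nv_o)^{-1/2}\}.
\]
Proposition~\ref{prop:S} gives $r_e\lesssim1/v_i+1/v_j$ for $e=(i,j)$. By \eqref{G} and \eqref{flow},
\[
|\mu_s|\lesssim\frac N{\min_jv_j}+T(\phi^s),\qquad\text{where }T(y)=\sum_{i,j}P_{ij}|y_i-y_j| .
\]
Here $T$ is a seminorm that vanishes on constants. By \eqref{sig}, $v_j\ge\ee^{-|x_j|}(v_o-1/4)$, and $v_o\gtrsim n\ee^{-B}$. The first term is thus at most $CN\ee^B/v_o\lesssim\Lambda$.

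Since $L\one_s=v_s\one_s-\sum_jw_{sj}\one_j$, we have $\phi^s=\one_s/v_s+\sum_jP_{sj}\phi^j$, with $\phi^o=0$. Therefore
\[
T(\phi^s)\le1/v_s+\sum_jP_{sj}T(\phi^j),
\]
and $1/v_s\lesssim(Dv_s)^{-1/2}\le\Lambda$.

Let $M$ be a largest cell of receivers, so that $|M|\ge n/N$, and let $\ell$ be the position of one of its nodes. We treat $\ell\ge0$; the other case is its mirror image. Every sender satisfies
\begin{equation}\label{vi}
v_i\gtrsim(n/N)\,\sigma'(x_i-\ell).
\end{equation}
By \eqref{flow}, every receiver therefore satisfies
\begin{equation}\label{triv}
T(\phi^j)\lesssim N/\min_iv_i\lesssim N^2\ee^{B+\ell}/n .
\end{equation}

\emph{Receivers with $x_j<0$.} Suppose there are $m\ge1$ of them. A sender with $x_i<0$ has $v_i\ge\max\{1,(m-1)\ee^{-B}/4\}$. A sender with $x_i\ge0$ has $v_i\gtrsim n\ee^{-B}/N$ by \eqref{vi}. Thus $\min_iv_i\gtrsim m\ee^{-B}/N$. These receivers have total weight $\sum_jP_{sj}\le\min\{1,m/v_s\}$, so by \eqref{triv} they contribute at most
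\[
CN^2\min\{\ee^{2B}/n,\ \ee^B/v_s\}\lesssim\Lambda .
\]
The last step bounds the minimum by the geometric mean.

\emph{Receivers with $x_j\ge0$.} Put $K=\ee^{2B-\ell}/v_o$. Since $x_j+|x_j-\ell|\le2B-\ell$, inequality \eqref{sig} and the lower bound on $v_j$ give
\begin{equation}\label{Pji}
P_{ji}\lesssim K\sigma'(x_i-\ell)\qquad\text{for all }i .
\end{equation}
This includes $j=o$. Up to an additive constant,
\[
\phi^j=\one_j/v_j-\one_o/v_o+\psi,\qquad L\psi=\eta=\sum_i(P_{ji}-P_{oi})\one_i,\qquad\psi\in\X .
\]
By \eqref{vi} and \eqref{Pji}, $T(\one_j/v_j)=\sum_iP_{ji}/v_i\lesssim NK$, and the same holds for $o$.

To bound $\psi$, we write $\eta$ as a divergence. Put $h_e=\eta_i/(|M|w_e)$ if $e$ joins a sender $i$ to $M$, and $h_e=0$ otherwise. Then $\|h\|_\infty\lesssim NK/n$ by \eqref{Pji}. Because $\sum_i\eta_i=0$, only the absent self-loops leave a residual:
\[
\eta'=\eta-\dv(wh)=\sum_{i:\,n+i\in M}\frac{\eta_i}{|M|}(\one_i-\one_{n+i}),\qquad\|\eta'\|_\infty\lesssim NK/n .
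\]
Let $\chi$ equal $1$ on senders and $-1$ on receivers. The identities
\[
L_0(\one_i-\one_{n+i})=(n-2)(\one_i-\one_{n+i})+\chi,\qquad L_0\chi=(2n-2)\chi
\]
show that $\eta'=L_0y$ for some $y$ with $\|y\|_\infty\lesssim\|\eta'\|_\infty/n$. Equivalently, $\eta'=\dv(wh')$ with $h'_e=y_e/w_e$ and $\|h'\|_\infty\lesssim\|\eta'\|_\infty/D$.

Thus $\psi=G_w(h+h')$, and \eqref{flow} gives $T(\psi)\le2n\|\psi\|_\infty\lesssim N^2K$. Combining this with \eqref{triv},
\[
T(\phi^j)\lesssim N^2\min\{\ee^{B+\ell}/n,\ \ee^{2B-\ell}/v_o\}\le N^2\ee^{3B/2}(nv_o)^{-1/2}\le\Lambda .\qedhere
\]
\end{proof}

\subsubsection{Sharpness}

In both examples below $N\le5$, so $\sum_e|f^s_e|\lesssim1$. Proposition~\ref{prop:S} gives $r_e\sim1/v_u+1/v_t$, uniformly over edges $e=(u,t)$. We evaluate
\[
-2\mu_s=\sum_ef^s_e(1-2p_e)r_e,
\]
recalling that currents are oriented from senders to receivers.

\emph{Part (a).} Suppose that $D\le Qn^{1/2}$ along a subsequence, for a constant $Q$. The sets $\Theta_n$ increase with $B$, so we may assume that $D=Qn^{1/2}$. Take
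\[
\alpha_i^*=-B\ \ (i\le n/2),\qquad \alpha_i^*=0\ \ (i>n/2),\qquad \beta_1^*=B,\qquad \beta_j^*=-B\ \ (1<j<n).
\]
Let $s=n+1$, and let $I$ be the set of senders $i\le n/2$. Then $v_s\sim v_o\sim n/8$, and $v_i\sim D$ on $I$. All other nodes have $v_u\gtrsim D\ee^B$. Hence $r_e\sim1/D$ on the edges meeting $I$, and $r_e=o(1/D)$ on the others.

On the edges from $I$ to $s$ we have $1-2p_e=0$, and on the other edges meeting $I$ we have $1-2p_e\to1$. The current from $s$ to senders outside $I$ is at most $n\ee^{-B}\rho_s=o(1)$. So $1-o(1)$ units of current enter $I$ from $s$, and they leave along the other edges. It follows that $-2\mu_s\sim1/D$.

The remainder in \eqref{exp2} is $o_p(n^{-1/2})$. Since $\beta_1^*=-x_s$ and $S_{s,s}\sim16/n$, along the subsequence
\[
(\hat\beta_1-\beta_1^*)/S_{s,s}^{1/2}\Rightarrow\mathcal N\bigl(1/(8Q),1\bigr).
\]

\emph{Part (b).} Let $\ee^B=D=n^{1/3}$. Take $\alpha_1^*=B$ and all other coordinates of $\theta^*$ equal to $-B$, and let $s=1$. Then $v_s\sim n/4$ and $v_o\sim n^{2/3}$, and all other nodes have $v_u\sim D$.

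The edge $(s,o)$ carries current $o(1)$, and the other edges at $s$ have $1-2p_e=0$. On all remaining edges $1-2p_e\to1$. Those ending at $o$ have $r_e\sim1/D$ and carry total current $1-o(1)$. The rest have $r_e\sim2/D$ and, by conservation at the senders, carry total current $-1+o(1)$. Hence $-2\mu_1\sim-1/D$.

Finally, $S_{1,1}^{1/2}\sim n^{-1/3}=1/D$, and the remainder in \eqref{exp2} is $o_p(n^{-1/3})$. The standardized error therefore converges to $\mathcal N(1/2,1)$. \qed

\end{document}
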